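\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hy}{\hat y}
\newcommand{\bJ}{\bar J}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\mathrm{f.p.}\!}

\title{Complete asymptotics of accelerating fronts in non-local equations\\ with a weak Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
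\maketitle

\begin{abstract}
We consider monostable integro-differential equations on the line, with a nonlinearity behaving like $u^\beta$ at zero and a dispersal kernel decaying like $|z|^{-1-2s}$. When $(2s-1)(\beta-1)<1$, the level sets of front-like solutions are known to lie, up to multiplicative constants, at $t^p$ with $p=\frac{\beta}{2s(\beta-1)}$. For kernels and nonlinearities having expansions in powers, we locate them up to $o(t^{p-1})$ in this whole range of parameters. This error is smaller than the width of the front, and the solution converges uniformly to a solution of the reaction equation with a fully determined phase. The position consists of finitely many powers of $t$, a logarithmic correction in resonant cases, and a last term that depends explicitly on the whole nonlinearity and on the initial datum. Fractional Laplace operators and convolution operators are treated together.
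\end{abstract}

\section{Introduction}
This paper is concerned with the precise large-time behaviour of solutions to
\begin{align}
&\partial_tu(t,x)=\D[u](t,x)+f(u(t,x))\quad\text{for }t>0,\ x\in\R,\label{eq:main}\\
&u(0,x)=u_0(x)\quad\text{for }x\in\R.\label{eq:init}
\end{align}
Here $u\in[0,1]$ is a population density, which disperses according to
\[
\D[u](t,x):=\mathrm{P.V.}\int_\R[u(t,x+z)-u(t,x)]J(z)\,dz .
\]
The kernel $J$ decays like $|z|^{-1-2s}$, with $s>0$. The nonlinearity $f$ behaves like $z^\beta$ at zero, with $\beta>1$, which models a weak Allee effect. We work throughout in the accelerating range
\begin{equation}\label{eq:range}
(2s-1)(\beta-1)<1,
\end{equation}
and we set
\[
\alpha:=2s,\qquad q:=\frac1{\beta-1},\qquad p:=\frac{\beta}{2s(\beta-1)}=\frac{1+q}{\alpha}.
\]
Condition \eqref{eq:range} is equivalent to $p>1$.

We assume that $J$ and $f$ have finite expansions in real powers. Their exponents are recorded in a finite, possibly empty, set $\E\subset(0,1]$. After enlarging it, we may and do assume that
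\[
q\in\E\ \text{ if }q\le1,\qquad\qquad \mu+\mu'\in\E\ \text{ whenever }\mu,\mu'\in\E\text{ and }\mu+\mu'\le1 .
\]

\begin{hyp}\label{hyp:J}
The kernel $J$ is nonnegative and even, $\int_\R\min\{1,z^2\}J(z)\,dz<\infty$, and there are $\kappa>0$ and real numbers $\kappa_\mu$ such that
\[
\bJ(z):=\int_z^{+\infty}J=\frac{\kappa}{z^{\alpha}}\Big(1+\sum_{\mu\in\E}\kappa_\mu z^{-\mu/p}+o\big(z^{-1/p}\big)\Big)\quad\text{as }z\to+\infty .
\]
\end{hyp}

\begin{hyp}\label{hyp:f}
The function $f\in\mathscr C^1([0,1])$ is positive in $(0,1)$, with $f(0)=f(1)=0$ and $f'(1)<0$. There are $r,\delta_0>0$ and real numbers $r_\mu$ such that
\[
f(z)=rz^\beta\Big(1+\sum_{\mu\in\E}r_\mu z^{\mu/q}+O\big(z^{(1+\delta_0)/q}\big)\Big)\quad\text{as }z\to0^+ .
\]
\end{hyp}

We call $s,\beta,\kappa,r,(\kappa_\mu),(r_\mu)$ the \emph{asymptotic data}. The usual models have $\bJ(z)=\kappa z^{-\alpha}(1+O(1/z))$, with $f(z)/z^\beta$ smooth up to $z=0$. Examples are the fractional Laplacian or the kernel $(1+|z|)^{-1-2s}$, together with $f(z)=z^\beta(1-z)$. For such models, the hypotheses hold with
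\begin{equation}\label{eq:standard}
\E=\Big\{\frac{k}{\beta-1}\ :\ k\text{ an integer},\ 1\le k\le\beta-1\Big\}.
\end{equation}
Larger sets $\E$ accommodate, for instance, sums of fractional Laplacians of different orders. No regularity and no pointwise bound is required of $J$.

\begin{hyp}\label{hyp:u0}
The datum $u_0:\R\to[0,1]$ is uniformly continuous, $\liminf_{x\to-\infty}u_0(x)>0$, and $u_0(x)=o(x^{-\alpha})$ as $x\to+\infty$.
\end{hyp}

Solutions are understood in the mild sense (see Section \ref{sec:tails}). For $\lambda\in(0,1)$, we follow the two ends of the level set of height $\lambda$,
\[
x_\lambda(t):=\inf\{x\in\R:\ u(t,x)\le\lambda\},\qquad \bar x_\lambda(t):=\sup\{x\in\R:\ u(t,x)\ge\lambda\}.
\]

\subsection*{Earlier works and known results}
For the classical Fisher-KPP equation, Bramson \cite{Bramson} located the front up to an error smaller than its width, and thereby obtained convergence to a travelling wave in an explicit frame. With a heavy-tailed kernel and $f'(0)>0$, fronts accelerate, as shown by Garnier \cite{Garnier} and by Cabr\'e and Roquejoffre \cite{CR}. Finer descriptions of that regime are given in \cite{BGHP,RT,Hu}. In all these works, the position of the front is governed by the linearisation at zero.

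For $\beta>1$, the linearised equation has no growth. Gui and Huan \cite{GH}, for the fractional Laplacian, and Alfaro and Coville \cite{AC}, for convolution operators, identified \eqref{eq:range} as the range in which travelling waves do not exist. Upper bounds of order $t^p$ on the level sets were proved in \cite{AC} and by Coville, Gui and Zhao \cite{CGZ}. The works closest to ours are those of Bouin, Coville and Legendre \cite{BCL}, for kernels comparable to $|z|^{-1-2s}$ at infinity, and of Zhang and Zlato\v s \cite{ZZ}, for the fractional Laplacian. They establish the matching lower bound, so that
\begin{equation}\label{eq:known}
C_\lambda^{-1}t^p\le x_\lambda(t)\le C_\lambda t^p\quad\text{for large }t.
\end{equation}
Logarithmic Allee effects are studied in \cite{BCZ}, and the stretching of accelerating fronts in \cite{GHR}.

The uncertainty in \eqref{eq:known} is as large as the position itself, so that this estimate gives neither the width nor the shape of the front. It is also left open in \cite{BCL} whether $u(t,x)\sim C_0\,t\,x^{-2s}$ far ahead of the front, as the simulations there suggest. Our purpose is to obtain, in the range \eqref{eq:range}, a description with the precision of Bramson's.

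\subsection*{Statement of the main result}
Two constants in the result come from the ordinary differential equation
\begin{equation}\label{eq:V}
V'(\sigma)=V^\beta(\sigma)+\frac{A}{(1-\sigma^p)^{\alpha}},\qquad V(0)=0 .
\end{equation}
By Lemma \ref{lem:V}, there is a largest $A=A_*>0$ for which the solution is finite on $[0,1)$. We denote this solution by $V$, and set
\[
S(\sigma):=\frac{A_*}{(1-\sigma^p)^{\alpha}},\qquad C_*:=\Big(\frac{\kappa r^q}{A_*}\Big)^{1/\alpha},\qquad M:=\exp\Big(\int_0^1\frac{S'(\sigma)}{V'(\sigma)}\,d\sigma\Big)-1 .
\]
The numbers $A_*$ and $M$ are positive and finite, and depend only on $s$ and $\beta$.

The other constants are integrals of $1/f$:
\[
\Lambda_f(\lambda):=\fp\int_0^\lambda\frac{dz}{f(z)},\qquad \Delta_f:=\fp\int_0^1\frac{1-z}{f(z)}\,dz,\qquad \tau(a):=\int_a^1\frac{1-z}{f(z)}\,dz .
\]
Here $\fp\int_0$ is Hadamard's finite part, that is, the constant term in the expansion of $\int_\eps$ in powers of $\eps$ and $\ln\eps$. The relation $\Lambda_f(\Phi_f(w))=-w$ defines a decreasing solution $\Phi_f:\R\to(0,1)$ of $\Phi_f'=-f(\Phi_f)$. Finally, let $b_1$ and $b_2$ be the coefficients of $z^{-1}$ and $z^{-2}$ in the expansion of $1/f$ at zero, and let
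\[
L:=q\big((1+M)b_1-Mb_2\big).
\]
If $1\notin\E$, then $b_1=b_2=L=0$.

\begin{thm}\label{thm:main}
Let $s>0$ and $\beta>1$ satisfy \eqref{eq:range}, and assume Hypotheses \ref{hyp:J}, \ref{hyp:f} and \ref{hyp:u0}. There are real numbers $(c_\mu)_{\mu\in\E}$, depending only on the asymptotic data, with the following property. Suppose that $u_0(x)\to a$ as $x\to-\infty$, and set
\[
\cX(t):=C_*t^p\Big(1+\sum_{\mu\in\E}c_\mu t^{-\mu}\Big)-pC_*t^{p-1}\Big(L\ln t+M\Delta_f+\tau(a)\Big).
\]
Then, as $t\to+\infty$, the solution $u$ of \eqref{eq:main}-\eqref{eq:init} behaves as follows.
\begin{enumerate}
\item[(i)] For every $\lambda\in(0,1)$,
\[
x_\lambda(t)=\cX(t)-pC_*t^{p-1}\Lambda_f(\lambda)+o(t^{p-1}),
\]
and the same holds for $\bar x_\lambda(t)$.
\item[(ii)] One has
\[
\sup_{x\in\R}\Big|u(t,x)-\Phi_f\Big(\frac{x-\cX(t)}{pC_*t^{p-1}}\Big)\Big|\longrightarrow0 .
\]
\item[(iii)] For every $\eps>0$, uniformly for $x\ge(1+\eps)C_*t^p$,
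\[
u(t,x)=(1+o(1))\Big(\frac{\sigma}{rt}\Big)^qV(\sigma),\qquad\text{where }\sigma=t\Big(\frac{C_*}{x}\Big)^{1/p}.
\]
In particular, $u(t,x)\sim\kappa\,t\,x^{-2s}$ when $t\to+\infty$ and $x/t^p\to+\infty$.
\end{enumerate}
If $u_0$ has no limit at $-\infty$, then (iii) still holds. In that case, the lower bound in (i) holds with $a=\liminf_{-\infty}u_0$, and the upper bound with $a=\limsup_{-\infty}u_0$.
\end{thm}

The front moves at speed about $pC_*t^{p-1}$. Statement (i) therefore gives, up to $o(1)$, the time at which a given level reaches a distant point. The $c_\mu$ are obtained by finitely many quadratures, described in Section \ref{sec:tuning}.

For the usual models, where $\E$ is given by \eqref{eq:standard}, there are three regimes. If $1<\beta<2$, the set $\E$ is empty and
\[
x_\lambda(t)=C_*\big(t-\Lambda_f(\lambda)-M\Delta_f-\tau(a)+o(1)\big)^p .
\]
If $\beta>2$, the terms $t^{p-k/(\beta-1)}$ with $1\le k<\beta-1$ appear, and they are larger than the width of the front. If $\beta$ is an integer, there is also a logarithmic term; for $f(z)=z^\beta(1-z)$, its coefficient is $L=\frac1{\beta-1}$, whatever the value of $s$. For $\partial_tu+(-\Delta)^{1/2}u=u^2(1-u)$, all the constants can be computed:
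\begin{equation}\label{eq:example}
x_\lambda(t)=\frac{t^2}{2\pi}-\frac{t\ln t}{\pi}+\frac t\pi\Big(3-\frac1a+\frac1\lambda+\ln\frac{2(1-\lambda)}{\lambda}\Big)+o(t).
\end{equation}

Statement (iii) answers the question of \cite{BCL} on the tail. By (i), the distance between two level sets is of exact order $t^{p-1}$. This differs from the width $t^{1/(2s)}$ suggested by the schematic picture in \cite{BCL}, unless $2s(\beta-1)=1$.

\subsection*{Comments on the strategy}
Seen from a point $x$ well ahead of the front position $X(t)$, the solution looks like a step function, so that
\[
\partial_tu\approx ru^\beta+\kappa(x-X(t))^{-\alpha}.
\]
The solution of this equation should blow up when the front reaches $x$. Its self-similar form is \eqref{eq:V}, and this determines $C_*$. The population lying ahead of the front has density of order $t^{-q}$, which produces corrections in powers of $t^{-q}$. The front itself differs from a step by a mass of relative size $1/t$. This mass is measured by $\Delta_f$, and $M$ accounts for its repeated feedback on the position.

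We turn this picture into a subsolution and a supersolution of the form $\Phi(w(t,x))$, where $\Phi$ solves a reaction equation. We expand the phase $w$, rather than $u$, in decreasing powers of $t$. In this unknown, the corrections stay small up to the core of the front, so that no separate inner expansion is needed. At each order we solve a first-order linear equation on a half-line. Its solvability condition gives one coefficient of $X$.

Several ingredients have a history. Comparison functions built on the reaction equation are used in \cite{HR,Garnier,AC,BCL}. Self-similar solutions play a similar role for fast diffusion in \cite{AG}. Absorbing integrable errors in a convergent shift goes back to Fife and McLeod \cite{FM}. As in \cite{BCL}, the comparison is started by means of the tail of $u$ at a finite time. We need the exact coefficient of this tail; see \cite{RT,Hu} for related formulas in the KPP case.

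\subsection*{Further comments and organisation of the paper}
The expansions in Hypotheses \ref{hyp:J} and \ref{hyp:f} are not needed for \eqref{eq:known}, and we prove nothing new for kernels that only satisfy two-sided bounds. Information of this kind is, however, unavoidable at the present precision, since each $\kappa_\mu$, and each $r_\mu$ with $\mu<1$, affects the position (Remark \ref{rem:sharp}). Like \cite{BCL}, we only consider front-like data in one dimension.

Section \ref{sec:tails} computes the tail of $u$ at finite times. Section \ref{sec:strategy} introduces the comparison functions. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and \eqref{eq:example} is derived in Section \ref{sec:example}.

\section{Tails at finite times}\label{sec:tails}
Let $(\Xi_t)$ be the symmetric L\'evy process with L\'evy measure $J(z)\,dz$ and no Gaussian part \cite{Sato}. The operators $T_tv(x):=\mathbb E\,v(x-\Xi_t)$ form a strongly continuous semigroup of positive contractions on the space $\mathscr C_{bu}$ of bounded uniformly continuous functions. Its generator coincides with $\D$ on $\mathscr C^2_{bu}$. The mild solution is the unique $u\in\mathscr C([0,+\infty),\mathscr C_{bu})$ with values in $[0,1]$ such that
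\begin{equation}\label{eq:duhamel}
u(t)=T_tu_0+\int_0^tT_{t-t'}f(u(t'))\,dt'.
\end{equation}

We use the comparison principle in the following form. Let $v$ take values in $[0,1]$, and be $\mathscr C^1$ in time into $\mathscr C_{bu}$ and continuous in time into $\mathscr C_{bu}^2$. If $\partial_tv\le\D[v]+f(v)$ for $t\ge t_1$ and $v(t_1)\le u(t_1)$, then $v\le u$ for $t\ge t_1$. The same holds with all inequalities reversed. Indeed, let $k=\|f'\|_\infty$. The map $z\mapsto f(z)+kz$ is nondecreasing, so Duhamel's formula for $e^{-kt}T_t$ gives $\|(v-u)_+(t)\|_\infty\le2k\int_{t_1}^t\|(v-u)_+\|_\infty$, and Gronwall's lemma applies.

We also use a classical fact: an infinitely divisible law whose L\'evy measure has a regularly varying right tail has a right tail equivalent to it (see \cite[Chapter XVII]{Feller} and \cite{EGV}). Thus, for each $t>0$,
\begin{equation}\label{eq:levytail}
\mathbb P(\Xi_t>x)\sim t\bJ(x)\sim\kappa tx^{-\alpha}\quad\text{as }x\to+\infty .
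\end{equation}

\begin{prop}\label{prop:tail}
Assume that $u_0(x)\to a$ as $x\to-\infty$, and let $m'=f(m)$, $m(0)=a$. For every $t>0$, the function $u(t,\cdot)$ is positive, and
\[
\lim_{x\to-\infty}u(t,x)=m(t),\qquad\lim_{x\to+\infty}x^\alpha u(t,x)=\kappa\int_0^tm(t')\,dt'.
\]
As $t\to+\infty$, $1-m(t)$ is exponentially small and $\int_0^tm=t-\tau(a)+o(1)$.
\end{prop}

\begin{proof}
We have $u(t)\ge T_tu_0>0$ by \eqref{eq:levytail}. By \eqref{eq:duhamel} and Fatou's lemma, the function $e(t):=\limsup_{x\to-\infty}|u(t,x)-m(t)|$ satisfies $e(t)\le k\int_0^te$. Hence $e=0$.

Let $\Gamma(x):=(1+x_+)^{-\alpha}$ and fix $t>0$. For $t'\le t$, the symmetry of $\Xi_t-\Xi_{t'}$ gives $\mathbb P(\Xi_{t'}>x)\le2\,\mathbb P(\Xi_t>x)$. Therefore
\begin{equation}\label{eq:weight}
T_{t'}\Gamma(x)\le\Gamma(x/2)+2\,\mathbb P(\Xi_t>x/2)\le C_t\Gamma(x)\quad\text{for }0\le t'\le t .
\end{equation}
Let $v\ge0$ be bounded, with a limit $v_-$ at $-\infty$, and with $v=o(x^{-\alpha})$ at $+\infty$. For each $\eps>0$, there is $R>0$ such that
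\[
(v_--\eps)\one_{(-\infty,-R)}\le v\le v_-\one_{(-\infty,-R)}+\|v\|_\infty\one_{[-R,R)}+\eps\Gamma .
\]
By \eqref{eq:levytail} and \eqref{eq:weight}, it follows that $x^\alpha T_{t'}v(x)\to\kappa t'v_-$ as $x\to+\infty$.

This applies to $v=u_0$. It also applies to $v=f(u(t'))$, because $u(t')\le e^{kt'}T_{t'}u_0\le C\Gamma$ and $f(z)\le Cz^\beta$. Dominated convergence in \eqref{eq:duhamel}, justified by \eqref{eq:weight}, gives
\[
\lim_{x\to+\infty}x^\alpha u(t,x)=\kappa ta+\kappa\int_0^t(t-t')m'(t')\,dt'=\kappa\int_0^tm .
\]
The last assertions follow from $f'(1)<0$ and $\int_0^{\infty}(1-m)\,dt=\tau(a)$.
\end{proof}

\section{Strategy for the construction of sub- and supersolutions}\label{sec:strategy}
We set
\[
\nu:=\min\big(\E\cup\{1,\,q,\,1+q-\alpha\}\big)>0 .
\]
We fix $\delta>0$ such that $2\delta<\min\{\nu,p-1,\delta_0\}$ and such that no finite sum of elements of $\E\cup\{q,1\}$ lies in $(1,1+2\delta]$. With $\gamma:=\delta/q$, Hypothesis \ref{hyp:f} gives
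\begin{equation}\label{eq:P}
\frac1{f(z)}=P(z)+O(z^{2\gamma-1}),\qquad P(z):=\frac1{rz^\beta}\Big(1+\sum_{\mu\in\E}\rho_\mu z^{\mu/q}\Big),
\end{equation}
where the $\rho_\mu$ depend only on the asymptotic data.

For $y>0$, we write
\[
\hy:=\frac y{1+y},\qquad\vartheta:=y\,\partial_y .
\]
For $c\in\R$, let $\cS^c$ be the space of smooth functions $F$ on $(0,+\infty)$ with the following two properties:
\begin{itemize}
\item $\vartheta^iF=O(y^{c-\eps})$ as $y\to0$, for all $i\ge0$ and $\eps>0$;
\item there is $\eps'>0$ such that $\vartheta^iF=O(y^{-\eps'})$ as $y\to+\infty$, for all $i\ge1$.
\end{itemize}
Such a function has a limit $F(\infty)$, and $F-F(\infty)=O(y^{-\eps'})$ at infinity. One has $\cS^c\cS^{c'}\subset\cS^{c+c'}$, and $\cS^c\subset\cS^{c'}$ if $c\ge c'$.

\subsection{The self-similar profile}
\begin{lem}\label{lem:V}
The set of $A>0$ for which the solution $V_A$ of \eqref{eq:V} is finite on $[0,1)$ is an interval $(0,A_*]$, with $0<A_*<\infty$. The function $Y_A:=qV_A^{-1/q}$ satisfies
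\begin{equation}\label{eq:Y}
Y_{A_*}(\sigma)=(1-\sigma)\big(1+O((1-\sigma)^\nu)\big)\quad\text{as }\sigma\to1 .
\end{equation}
No other $A$ in $(0,A_*]$ has $Y_A(\sigma)=O(1-\sigma)$.
\end{lem}

\begin{proof}
Call $A$ admissible if $V_A$ is finite on $[0,1)$. Since $V_A$ increases with $A$, the admissible values form an interval. It is bounded, because $V_A'\ge V_A^\beta+A$. We have
\[
Y_A'=-1-A(1-\sigma^p)^{-\alpha}(Y_A/q)^{1+q},\qquad Y_A(0^+)=+\infty,
\]
and blow-up of $V_A$ means that $Y_A$ reaches zero. Let $R_A:=Y_A/(1-\sigma)$. As $Y_A'\le-1$, the value $A$ fails to be admissible if and only if $0<R_A<1$ somewhere in $(0,1)$. This is an open condition on $A$.

Since $1-\sigma^p\ge1-\sigma$, we have
\[
(1-\sigma)R_A'\ge R_A-1-A(1-\sigma)^\nu(R_A/q)^{1+q}.
\]
Suppose that, for some $\sigma_0\in(0,1)$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:trap}
R_A(\sigma_0)>1+\eps\quad\text{and}\quad A(1-\sigma_0)^\nu(2/q)^{1+q}<\eps .
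\end{equation}
Then $R_A$ cannot come down to $1+\eps$ after $\sigma_0$, so $A$ is admissible. Condition \eqref{eq:trap} holds when $A$ and $\sigma_0$ are small. Hence the admissible set is of the form $(0,A_*]$, and $R_{A_*}\ge1$. Condition \eqref{eq:trap} is also open in $A$, so it never holds for $A_*$. This gives $R_{A_*}\le1+A_*(2/q)^{1+q}(1-\sigma)^\nu$ near $\sigma=1$, which proves \eqref{eq:Y}.

Suppose that $A<A_*$ and $Y_A=O(1-\sigma)$. The difference $D=Y_A-Y_{A_*}$ is positive and satisfies $D'\ge-C(1-\sigma)^{\nu-1}D$ near $1$. So it cannot tend to zero, which is a contradiction.
\end{proof}

By \eqref{eq:Y}, as $\sigma\to1$ we have $V\sim(q/(1-\sigma))^q$, $V'\sim V^\beta$ and $S'/V'=O((1-\sigma)^{\nu-1})$. In particular, $M$ is finite. As $\sigma\to0$, we have $V=A_*\sigma(1+O(\sigma))$.

For $y>0$, we put $\sigma=(1+y)^{-1/p}$ and define
\[
W(y):=\frac{qV(\sigma)^{-1/q}}{\sigma},\qquad Q(y):=\frac{\sigma S(\sigma)}{qV(\sigma)},\qquad Z(y):=(1+y)\frac{W'(y)}{W(y)} .
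\]
Since $p(1+y)\partial_y=-\sigma\partial_\sigma$ and $1-\sigma^p=y\sigma^p$, we get
\begin{equation}\label{eq:WQZ}
pZ=1+\frac1W+Q,\qquad Q=A_*q^{-1-q}\,y^{-\alpha}W^q .
\end{equation}

\begin{lem}\label{lem:W}
The functions $\hy/W-p$, $\hy Q$ and $\hy Z-1$ belong to $\cS^\nu$. Moreover, $Q(\infty)=1/q$, $Z(\infty)=\alpha/q$, and the functions $\hy Z$ and $\hy(1/W+Q)$ lie between two positive constants. For $\mu>0$, the functions
\[
W^{-\mu}\in\cS^{-\mu},\qquad W^{-\mu}-(y/p)^{-\mu}\in\cS^{\nu-\mu},\qquad W^{-1}\ln W\in\cS^{-1}
\]
vanish at infinity.
\end{lem}

\begin{proof}
We have $\vartheta\hy=\hy(1-\hy)$, $\vartheta\ln W=\hy Z$ and $\vartheta\ln Q=q\hy Z-\alpha$. By \eqref{eq:WQZ}, the positive triple $(\hy,\hy/W,\hy Q)$ thus solves an autonomous polynomial system in the variable $\ln y$. By the asymptotics of $V$, it is within $O(y^\nu)$ of the equilibrium $(0,p,0)$ as $y\to0$, and within $O(y^{-1/p})$ of the equilibrium $(1,0,1/q)$ as $y\to+\infty$. Its $\vartheta$-derivatives of positive order are polynomials in the triple that vanish at equilibria, so they obey the same bounds. All the assertions follow from this and from $\vartheta\ln W=\hy Z$.
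\end{proof}

\subsection{Two auxiliary nonlinearities}
Fix a small $\eta>0$. We choose functions $g^\pm$, continuous on $[0,1]$ and smooth and positive in $(0,1)$, such that
\begin{gather}
g^-<f<g^+\ \text{ in }(0,1),\qquad\int_0^1(1-z)\Big|\frac1{g^\pm(z)}-\frac1{f(z)}\Big|\,dz\le\eta,\label{eq:g1}\\
\frac1{g^\pm(z)}=P(z)\mp z^{\gamma-1}\ \text{ near }0,\qquad g^+(z)=(1-z)^{2/3}\ \text{ and }\ g^-(z)=(1-z)^{1+\frac1{1+\delta}}\ \text{ near }1.\label{eq:g2}
\end{gather}
To see that this is possible, note that near the endpoints the prescribed expressions for $1/g^\pm$ lie on the correct side of $1/f$, and that their difference with $1/f$ is integrable against $1-z$. It suffices to glue them, by a partition of unity, to smooth one-sided approximations of $1/f$ on a large compact subinterval of $(0,1)$.

From \eqref{eq:P}, \eqref{eq:g1} and \eqref{eq:g2}, we obtain
\begin{gather}
|\Delta_{g^\pm}-\Delta_f|\le\eta,\qquad|\Lambda_{g^\pm}(\lambda)-\Lambda_f(\lambda)|\le\frac\eta{1-\lambda},\label{eq:close}\\
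|g^\pm(z)-f(z)|\ge c(z_1)\,z^{2\beta-1+\gamma}\quad\text{for }0<z\le z_1<1,\text{ with }c(z_1)>0.\label{eq:margin}
\end{gather}
Since $\Lambda_f(1^-)=+\infty$, we have $\Lambda_{g^+}(1)>0$ when $\eta$ is small, and we assume this.

From now on, $g$ stands for $g^+$ or $g^-$, and the sign $\pm$ refers to this choice. We define $\Phi$ by $\Lambda_g(\Phi(w))=-w$, so that $\Phi'=-g(\Phi)$.
\begin{itemize}
\item For $g^-$, this defines $\Phi$ on $\R$, and $1-\Phi(w)\asymp(1+|w|)^{-1-\delta}$ for $w\le0$.
\item For $g^+$, it defines $\Phi$ for $w>w_1:=-\Lambda_{g^+}(1)$, where $w_1<0$. We set $\Phi=1$ on $(-\infty,w_1]$. Near $w_1$, we then have $1-\Phi(w)=(w-w_1)_+^3/27$.
\end{itemize}
In both cases, $\Phi$ is nonincreasing and of class $\mathscr C^2$, and $\Phi(0)<1$. For $w>0$, set
\[
G(w):=\frac{q(q/r)^q}{w^{1+q}g(\Phi(w))}-1,\qquad I(w):=\frac1w\int_{-\infty}^w\big(\Phi-\one_{(-\infty,0)}\big).
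\]
The symbol $\Sigma(w)$ denotes any sum $\sum_{\mu\in\E}a_\mu w^{-\mu}$ whose coefficients depend only on the asymptotic data.

\begin{lem}\label{lem:Phi}
As $w\to+\infty$, one has $\Phi\sim(q/(rw))^q$, $-w\Phi'\sim q\Phi$ and $w^2\Phi''=O(\Phi)$. Each of $\Phi$, $w\Phi'$ and $w^2\Phi''$ is of the form $\Sigma(w)+O(w^{-1-\delta})$, and
\begin{align*}
G(w)&=\Sigma(w)-q(1+q)b_1\frac{\ln w}w+O(w^{-1-\delta}),\\
I(w)&=\Sigma(w)+\frac{qb_2\ln w-\Delta_g}w+O(w^{-1-\delta}).
\end{align*}
\end{lem}

\begin{proof}
Write $z=\Phi(w)=(q\xi/(rw))^q$. By \eqref{eq:g2}, the relation $\Lambda_g(z)=-w$ gives $\xi\to1$ and
\[
\xi=1+\sum_{\mu\in\E,\ \mu<1}\frac{\rho_\mu}{1-\mu}\Big(\frac{q\xi}{rw}\Big)^\mu-\frac{qb_1\xi}w\ln\frac{q\xi}{rw}+O(w^{-1-\delta}).
\]
The explicit terms on the right have a $\xi$-derivative of size $O(w^{-\nu/2})$. Recall that $1\in\E$ if $b_1\ne0$. Finitely many substitutions therefore yield
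\[
\xi=1+\Sigma(w)+qb_1w^{-1}\ln w+O(w^{-1-\delta}).
\]
The expansion of $G$ follows from $1+G=\xi^{-1-q}\big(1+\sum\rho_\mu z^{\mu/q}+O(w^{-1-\delta})\big)$. The assertions on $\Phi$, on $w\Phi'=-wg(z)$ and on $w^2\Phi''=w^2g(z)g'(z)$ follow in the same way from \eqref{eq:g2}. In these three functions, the logarithm is multiplied by $w^{-1-q}$ and goes into the remainder.

The change of variable $z'=\Phi(w')$ gives
\[
wI(w)=w-\int_z^1\frac{1-z'}{g(z')}\,dz'=-\Delta_g-\fp\int_0^z\frac{z'\,dz'}{g(z')} .
\]
Up to $O(z)$, the last finite part is the sum of $b_2\ln z$ and of multiples of $z^{(q+\mu-1)/q}$, for $\mu\in\E\cup\{0\}$ with $q+\mu\neq1$. Inserting the expansion of $z$ gives that of $I$, since $1\in\E$ if $b_2\ne0$.
\end{proof}

\subsection{Form of the comparison functions}
Let $\mu_1<\dots<\mu_{N-2}$ be the elements of $\E\cap(0,1)$, and set $\mu_0=0$ and $\mu_{N-1}=\mu_N=1$. We use the asymptotic scale
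\[
h_j(t):=t^{-\mu_j}\quad(j\ne N-1),\qquad h_{N-1}(t):=t^{-1}\ln t .
\]
The parameters of the construction are numbers $\ell_j$ and functions $\zeta_j$, for $1\le j\le N$, subject to
\begin{equation}\label{eq:param}
\zeta_j\in\cS^{\nu-\mu_j},\qquad q\,\zeta_j(\infty)=\alpha\,\ell_j .
\end{equation}
They will be chosen in Section \ref{sec:tuning}. We set
\[
\ell(t):=\sum_{j=1}^N\ell_jh_j(t),\qquad\zeta(t,y):=\sum_{j=1}^Nh_j(t)\zeta_j(y),\qquad X(t):=C_*t^pe^{\ell(t)},\qquad y:=\frac x{X(t)}-1 .
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,+\infty)$. Let $\iota$ be smooth and nondecreasing, constant on $(-\infty,-1]$, with $\iota(y)=y$ for $y\ge-\frac12$. We define
\begin{equation}\label{eq:w}
w(t,y):=\begin{cases}\dfrac tp\,\iota(y)&\text{if }y\le0,\\[2mm]
\dfrac{ty}p\exp\Big(\chi(ty)\Big[\ln\dfrac{pW(y)}y+\zeta(t,y)\Big]\Big)&\text{if }y>0,\end{cases}
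\qquad U(t,x):=\phi(t,y):=\Phi(w(t,y)).
\end{equation}
Thus $w=ty/p$ near $y=0$, and $w=tWe^\zeta$ for $ty\ge1$.

\subsection{First properties of $w$ and $U$}
All the estimates below are for large $t$, and are uniform in the indicated range of $y$. Their constants may depend on $g$ and on the parameters. The derivative $\partial_tU$ is taken at fixed $x$, and $\partial_t\zeta$ at fixed $y$. We write $\phi'=\partial_y\phi$, and often omit the variable $t$.

Since $\nu\le\mu_j$ for $j\geq1$, condition \eqref{eq:param} implies that, for $ty\ge\frac12$, all $i\ge0$ and all $\eps>0$,
\begin{equation}\label{eq:zetasmall}
|\vartheta^i\zeta|+|t\partial_t\zeta|\lesssim t^{-\nu/2},\qquad|\zeta|\lesssim\hy^{\nu-\eps}.
\end{equation}
At fixed $x$, one has $t\partial_ty=-(p+t\ell')(1+y)$. With \eqref{eq:WQZ}, this gives, for $ty\ge1$,
\begin{equation}\label{eq:Ut}
\partial_tU=\frac{wg(U)}t\Big[\frac1W+Q+t\ell'Z-t\partial_t\zeta+(p+t\ell')(1+y)\partial_y\zeta\Big].
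\end{equation}
In the same region, \eqref{eq:WQZ} and the definitions of $G$ and $C_*$ give
\begin{equation}\label{eq:source}
\frac\kappa{(Xy)^\alpha}=\frac{wg(U)}t\,Q\,e^{q\zeta-\alpha\ell}\big(1+G(w)\big).
\end{equation}

\begin{lem}\label{lem:facts}
For large $t$, the function $U$ is of class $\mathscr C^2$ and nonincreasing in $x$. Moreover:
\begin{enumerate}
\item[(a)] For each $K>0$, one has $w=ty/p+o(1)$ and $\partial_tU=(1+o(1))g(U)$ where $|ty|\le K$. Where $y\le0$, one has $|\partial_tU|\lesssim g(U)$.
\item[(b)] Where $ty\ge1$, one has $U\asymp wg(U)\asymp(tW)^{-q}$, $|\vartheta\phi|+|\vartheta^2\phi|\lesssim\phi$, and $\partial_tU\asymp U/(t\hy)$.
\item[(c)] One has $|\phi''|\lesssim\varrho^{-2}$ on $\R$, where $\varrho:=t^{-1}+\min\{|y|,1\}$.
\item[(d)] For fixed $t$, $x^\alpha U(t,x)\to\kappa t$ as $x\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Where $0<ty\le K$, the exponent in \eqref{eq:w} and its derivatives under $\vartheta$, $\vartheta^2$ and $t\partial_t$ are $o(1)$, by Lemma \ref{lem:W} and \eqref{eq:zetasmall}. Where $y\le0$, the time derivative of $w$ at fixed $x$ is $[\iota-(p+t\ell')(1+y)\iota']/p$. These two facts give (a).

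Where $ty\ge1$, we have $w\gtrsim1$, $\vartheta\ln w=\hy Z+o(1)\asymp1$ and $\vartheta^2\ln w=O(1)$. Moreover, the bracket in \eqref{eq:Ut} is $\asymp1/\hy$. With Lemma \ref{lem:Phi}, this gives (b). The same estimates show that $w$ is nondecreasing in $y$. Together with $|\Phi^{(i)}(w)|\lesssim(1+|w|)^{-i}$ for $i=1,2$, they give (c).

Finally, let $y\to+\infty$ in \eqref{eq:source}. Then $wg(U)\sim qU$, $Q\to1/q$, $G\to0$ and $q\zeta\to\alpha\ell$, which gives (d).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Since $U$ is bounded and monotone, with a bounded second derivative in $x$, Fubini's theorem gives
\begin{equation}\label{eq:Dtail}
\D[U](t,x)=\int_0^{\infty}\bJ(Xz)\big[\phi'(y+z)-\phi'(y-z)\big]\,dz .
\end{equation}
Note that $\int_0^1z\bJ(z)\,dz<\infty$, that $\int_\R|\phi'|\le1$, and that $X(t)/t\to+\infty$.

\subsection{Estimating $\D[U]$ where $ty\le2$}
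Inside and behind the front, a rough bound is enough.

\begin{lem}\label{lem:behind}
Uniformly for $ty\le2$, one has $\D[U]=o\big((t\varrho)^{-1-\delta}\big)$.
\end{lem}

\begin{proof}
Split \eqref{eq:Dtail} at $z=\varrho/2$. By Lemma \ref{lem:facts}(c),
\[
|\D[U]|\lesssim(X\varrho)^{-2}\int_0^{X\varrho}z\bJ(z)\,dz+\bJ(X\varrho/2)\lesssim(X\varrho)^{-(1+2\delta)/p},
\]
because $(1+2\delta)/p<\min\{\alpha,2\}$. To conclude, note that $(X\varrho)^{-1/p}\lesssim(t\varrho)^{-1}$ and that $X\varrho\ge X/t\to+\infty$.
\end{proof}

\subsection{Expansions ahead of the front}
Ahead of the front, the small parameter is $1/(t\hy)$. Consider a function $F(t,y)$ defined for large $t$ and $ty\ge1$ (or $ty\ge2$). We write $F\in\cA^c$ if there are $F_j\in\cS^{c-\mu_j}$ such that, for every $\eps>0$,
\begin{equation}\label{eq:A}
F(t,y)=\sum_{j=0}^Nh_j(t)F_j(y)+O\big(\hy^{c-\eps}(t\hy)^{-1-\delta}\big).
\end{equation}
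The coefficients $F_j$ are unique. We use two rules.

\emph{Products.} One has $\cA^c\cA^{c'}\subset\cA^{c+c'}$, and the coefficients are obtained by formal multiplication. Indeed, $t\hy\ge\frac12$ and $\ln t\lesssim(t\hy)^\eps\hy^{-\eps}$, so each term in \eqref{eq:A} is $O(\hy^{c-\eps})$ for all $\eps>0$. Moreover, by the choice of $\delta$, either $h_ih_j$ is again a member of the scale, or $\mu_i+\mu_j>1+2\delta$. In the second case, the corresponding product is a remainder.

\emph{Exponentials.} The functions $\zeta$, $\vartheta^i\zeta$, $t\partial_t\zeta$, $\ell$ and $t\ell'$ belong to $\cA^\nu$. So does $e^{c\zeta+c'\ell}-1$ for all real $c,c'$, and its coefficients are given by the Taylor series. Indeed, by \eqref{eq:zetasmall}, a Taylor remainder of high enough order is $O(t^{-2})$.

We also have to keep track of what the coefficients depend on. A \emph{regular sum} is an expression $\sum_{\mu\in\E}t^{-\mu}H_\mu(y)$ in which, for each $\mu$,
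\begin{itemize}
\item $H_\mu\in\cS^{-\mu}$ and $H_\mu(\infty)=0$;
\item $H_\mu$ is determined by the asymptotic data and by the pairs $(\ell_i,\zeta_i)$ with $\mu_i<\mu$.
\end{itemize}
We write $F\equiv\tilde F$ if $F-\tilde F$ is a regular sum plus a remainder as in \eqref{eq:A} with $c=0$. The product rule has the following consequence:
\begin{equation}\label{eq:mult}
\parbox{0.85\textwidth}{If $F\equiv0$, and if $\tilde F\in\cA^0$ is such that each $\tilde F_j$ with $j\le N-2$ is determined by the asymptotic data and by $(\ell_i,\zeta_i)_{i\le j}$, then $F\tilde F\equiv0$.}
\end{equation}

\begin{lem}\label{lem:comp}
For $ty\ge1$, one has $\phi\equiv\vartheta\phi\equiv\vartheta^2\phi\equiv0$, $(Xy)^{-\mu/p}\equiv0$ for $\mu\in\E$, and
\[
G(w)\equiv-q(1+q)b_1\frac{\ln t}{tW}.
\]
\end{lem}

\begin{proof}
Let $\mu\in\E$. By Lemma \ref{lem:W} and \eqref{eq:mult},
\[
w^{-\mu}=t^{-\mu}W^{-\mu}e^{-\mu\zeta}\equiv0,\qquad(Xy)^{-\mu/p}=t^{-\mu}(C_*y)^{-\mu/p}e^{-\mu\ell/p}\equiv0 .
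\]
If $1\in\E$, which is the only case where $b_1$ can be nonzero, we also have
\[
\frac{\ln w}w=\frac{e^{-\zeta}}{tW}(\ln t+\ln W+\zeta)\equiv\frac{\ln t}{tW}.
\]
As $w\gtrsim t\hy$, Lemma \ref{lem:Phi} gives the claim on $G$, as well as $\Phi(w)\equiv w\Phi'(w)\equiv w^2\Phi''(w)\equiv0$. The claims on $\vartheta\phi$ and $\vartheta^2\phi$ follow from the chain rule and \eqref{eq:mult}, since $\vartheta\ln w=\hy Z+\vartheta\zeta$.
\end{proof}

\subsection{Estimating $\D[U]$ where $ty\ge2$}
We split \eqref{eq:Dtail} as $\D[U]=\cI_1[\bJ]+\cI_2[\bJ]$, where
\begin{align*}
\cI_1[k]&:=-\int_{y/2}^\infty k(Xz)\phi'(y-z)\,dz,\\
\cI_2[k]&:=\int_0^{y/2}k(Xz)\big[\phi'(y+z)-\phi'(y-z)\big]\,dz+\int_{y/2}^\infty k(Xz)\phi'(y+z)\,dz .
\end{align*}
Only $\cI_1$ involves the core of the front. We begin with pure powers $k(z)=z^{-c}$.

\begin{lem}\label{lem:power}
For $ty\ge2$, one has
\[
(Xy)^c\,\cI_2[z^{-c}]\equiv0\quad\text{if }0<c<2,\qquad(Xy)^c\,\cI_1[z^{-c}]\equiv1+\frac{cp}{ty}\big(qb_2\ln t-\Delta_g\big)\quad\text{if }c>0 .
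\]
\end{lem}

\begin{proof}
\emph{The term $\cI_2$.} A change of variables gives
\[
(Xy)^c\,\cI_2[z^{-c}]=\int_0^{1/2}z^{-c}\int_{1-z}^{1+z}(\vartheta^2\phi-\vartheta\phi)(y\xi)\,\frac{d\xi}{\xi^2}\,dz+\int_{1/2}^\infty z^{-c}(\vartheta\phi)\big(y(1+z)\big)\frac{dz}{1+z}.
\]
These are integrals of $(\vartheta^i\phi)(y\xi)$, $i=1,2$, against finite measures in $\xi\in[\frac12,+\infty)$. Such integrals commute with $\vartheta$. The $\vartheta$-derivatives of a coefficient $H_\mu$ of a regular sum are bounded by multiples of the decreasing weight $\hy^{-\mu-\eps}(1+y)^{-\eps'}$, and the bound on the remainder is decreasing in $y$ as well. Both bounds are therefore preserved, and the claim follows from Lemma \ref{lem:comp}.

\emph{The term $\cI_1$.} An integration by parts gives
\begin{equation}\label{eq:I1}
(Xy)^c\,\cI_1[z^{-c}]=1-2^c\phi(y/2)+c\int_{-\infty}^{1/2}(1-\xi)^{-1-c}\big[\phi(y\xi)-\one_{\xi<0}\big]\,d\xi .
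\end{equation}
We have $\phi(y/2)\equiv0$. In the integral, we decompose $\phi(y)=\Phi(v)+\tilde\phi(y)$, where $v:=ty/p$.

The contribution of $\Phi(v)$ is
\[
\frac c2\,I\Big(\frac v2\Big)+c\int_{-\infty}^{1/2}\big[(1-\xi)^{-1-c}-1\big]\big[\Phi(v\xi)-\one_{\xi<0}\big]\,d\xi .
\]
The first bracket is $O(\min\{1,|\xi|\})$. For all $w\ne0$, we have
\[
\Phi(w)-\one_{w<0}=\one_{w>0}\sum_{\mu\in\E}a_\mu w^{-\mu}+O(|w|^{-1-\delta}),
\]
where the $a_\mu$ are the coefficients of $\Phi$ in Lemma \ref{lem:Phi}. Hence the last integral is $\Sigma(v)+O(v^{-1-\delta})$. By the expansion of $I$, the contribution of $\Phi(v)$ is $\equiv\frac{cp}{ty}(qb_2\ln t-\Delta_g)$.

It remains to show that the contribution of $\tilde\phi$ is $\equiv0$. The function $\tilde\phi$ vanishes on $[-\frac12,0]$ and is $O(t^{-1-\delta})$ on $(-\infty,-\frac12]$. So the range $\xi<0$ contributes a remainder. We claim that, for all $y>0$,
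\begin{equation}\label{eq:gain}
\tilde\phi(y)=\sum_{\mu\in\E}t^{-\mu}H_\mu(y)+O\big(\hy^{\nu-\eps}(t\hy)^{-1-\delta}\big),
\end{equation}
where the sum is regular and, in addition, $H_\mu\in\cS^{\nu-\mu}$.

For $ty\ge1$, we have
\[
\tilde\phi=\Phi(w)-\Phi(v)=\sum_{\mu\in\E} a_\mu(w^{-\mu}-v^{-\mu})+O\big(\hy^{\nu-\eps}(t\hy)^{-1-\delta}\big).
\]
This is immediate if $y\ge1$. If $y\le1$, it follows by integrating the expansion of $\Phi'$ between $v$ and $w$, since $\ln(w/v)=O(y^{\nu-\eps})$. Moreover, by Lemma \ref{lem:W},
\[
w^{-\mu}-v^{-\mu}=t^{-\mu}\big[W^{-\mu}(e^{-\mu\zeta}-1)+W^{-\mu}-(y/p)^{-\mu}\big]\in\cA^\nu .
\]
This proves \eqref{eq:gain} for $ty\ge1$. For $0<ty\le1$, \eqref{eq:w} gives $\tilde\phi=O(y^{\nu-\eps})$. There, $\tilde\phi$ and each term of the sum are separately bounded by the remainder, so \eqref{eq:gain} still holds.

We now insert \eqref{eq:gain}, at the point $y\xi$, into the integral over $0<\xi<\frac12$. For small $\eps$, the exponents $\nu-\mu-\eps$ and $\nu-1-\delta-\eps$ lie in $(-1,0)$. Since $\widehat{y\xi}\ge\xi\hy$, all the integrals converge at $\xi=0$, and the bounds on the coefficients and on the remainder are preserved. For large $y$, the $\vartheta$-derivatives of the new coefficients are bounded by $Cy^{-1}\int_0^y|\vartheta^iH_\mu|$, which decays like a fixed negative power of $y$. So the result is $\equiv0$.
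\end{proof}

Set $\kappa_0:=1$ and
\[
k_1(z):=\kappa\sum_{\mu\in\E\cup\{0\}}\kappa_\mu z^{-\alpha-\mu/p},\qquad k_2(z):=\kappa\sum_{\mu\in\E\cup\{0\},\ q+\mu\le1}\kappa_\mu z^{-\alpha-\mu/p}.
\]
The second sum is empty if $\beta<2$. Its exponents satisfy $\alpha+\mu/p=(1+q+\mu)/p\le2/p<2$. We define $B$ and the error size $\cR$ by
\[
\frac\kappa{(Xy)^\alpha}(1+B):=\cI_1[k_1]+\cI_2[k_2],\qquad\cR:=\frac U{(t\hy)^{2+\delta}},
\]
and we put $\nu':=\min\{\nu/2,\,2-2/p\}>0$.

\begin{prop}\label{prop:D}
Uniformly for $ty\ge2$, one has
\[
\D[U]=\frac\kappa{(Xy)^\alpha}\Big(1+B+o(1)(Xy)^{-1/p}\Big)+O(\hy^{\nu'}\cR),\qquad B\equiv\frac{\alpha p}{ty}\big(qb_2\ln t-\Delta_g\big).
\]
\end{prop}

\begin{proof}
The formula for $B$ follows from Lemma \ref{lem:power}. Indeed, the terms with $\mu\ne0$ carry a factor $(Xy)^{-\mu/p}\equiv0$, and \eqref{eq:mult} applies to them.

In $\cI_1$, the kernel is evaluated at points larger than $Xy/2\ge X/t\to+\infty$. Since $\int|\phi'|\le1$, Hypothesis \ref{hyp:J} gives $\cI_1[\bJ-k_1]=o((Xy)^{-\alpha-1/p})$.

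Let $k:=\bJ-k_2$ and $c:=(2+\delta)/p<2$. Then $\int_0^1z|k|<\infty$, and $|k(z)|\lesssim z^{-c}$ for $z\ge1$ by the choice of $\delta$. By Lemma \ref{lem:facts}(b), $|\phi''|\lesssim U/y^2$ on $[y/2,3y/2]$. Also $\int_y^\infty|\phi'|=U$. Hence
\[
|\cI_2[k]|\lesssim\frac U{(Xy)^2}\int_0^{Xy}z|k(z)|\,dz+\frac U{(Xy)^c}\lesssim\frac U{(t^p\hy)^c}=\hy^{(2+\delta)(1-1/p)}\,\cR .\qedhere
\]
\end{proof}

\subsection{Tuning the parameters $\ell_j$ and $\zeta_j$}\label{sec:tuning}
By \eqref{eq:Ut} and \eqref{eq:source}, we have, for $ty\ge2$,
\begin{equation}\label{eq:residual}
\frac\kappa{(Xy)^\alpha}\Big(1+B\pm\eta(Xy)^{-1/p}\Big)+g(U)-\partial_tU=\frac{wg(U)}t\,\cN,
\end{equation}
where
\begin{multline}\label{eq:N}
\cN:=t\partial_t\zeta-(p+t\ell')(1+y)\partial_y\zeta-t\ell'Z+\frac{e^{-\zeta}-1}W\\
+Q\Big[e^{q\zeta-\alpha\ell}\big(1+G(w)\big)\Big(1+B\pm\eta(Xy)^{-1/p}\Big)-1\Big].
\end{multline}
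The term in $\eta$ has been added in order to absorb the $o(1)$ of Proposition \ref{prop:D}. We want all the coefficients of $\cN$ to vanish. This leads to the following linear problem, for which we introduce
\[
\Pi(\sigma):=\exp\Big(-\int_\sigma^1\frac{S'}{V'}\Big),\qquad\omega_\mu(y):=pq\,\sigma^{-\mu}\frac{V(\sigma)}{V'(\sigma)}\,\Pi(\sigma),\qquad\langle F\rangle_\mu:=\int_0^\infty\frac{\omega_\mu(y)F(y)}{p(1+y)}\,dy ,
\]
with $\sigma=(1+y)^{-1/p}$ as before.

\begin{lem}\label{lem:linear}
Let $\nu\le\mu\le1$. Then $K_\mu:=\langle\alpha Q/y\rangle_\mu<1$, and
\begin{equation}\label{eq:moments}
K_1=\frac M{1+M},\qquad\langle Q/W\rangle_1=\frac1\alpha .
\end{equation}
Let $F\in\cS^{\nu-1-\mu}$ with $F(\infty)=0$, and set $\ell_*:=\langle F\rangle_\mu/(1-K_\mu)$. Then the equation
\begin{equation}\label{eq:linear}
p(1+y)\zeta_*'+\Big(\mu+\frac1W-qQ\Big)\zeta_*-\ell_*(\mu Z-\alpha Q)=F
\end{equation}
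has a unique solution $\zeta_*\in\cS^{\nu-\mu}$, and $q\zeta_*(\infty)=\alpha\ell_*$.
\end{lem}

\begin{proof}
From $V'=V^\beta+S$ and $V''=\beta V^{\beta-1}V'+S'$, we get
\begin{equation}\label{eq:omega}
p(1+y)\frac{\omega_\mu'}{\omega_\mu}=\mu-\frac{\sigma V'}V+\beta\sigma V^{\beta-1}=\mu+\frac1W-qQ .
\end{equation}
So $\omega_\mu$ is an integrating factor for \eqref{eq:linear}. The asymptotics of $V$ give $\omega_\mu\sim y$ as $y\to0$, and $\omega_\mu\asymp y^{(\mu-1)/p}$ as $y\to+\infty$.

We have $\frac{dy}{p(1+y)}=-\frac{d\sigma}\sigma$ and $\frac{\alpha Q}y=\frac{\sigma^2S'}{pqV}$. Therefore
\[
K_\mu=\int_0^1\sigma^{1-\mu}\,\Pi'(\sigma)\,d\sigma\le1-\Pi(0)=\frac M{1+M},
\]
with equality for $\mu=1$. By \eqref{eq:omega} and \eqref{eq:WQZ}, $p(1+y)(\omega_1/W)'=-(1+q)Q\,\omega_1/W$. The function $\omega_1/W$ goes from $p$ at $y=0$ to $0$ at infinity. Hence $\langle Q/W\rangle_1=p/(1+q)=1/\alpha$.

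The function $F+\ell_*(\mu Z-\alpha Q)$ belongs to $\cS^{\nu-1-\mu}$, and $\nu-\mu>-1$. So
\[
\zeta_*(y):=\frac1{\omega_\mu(y)}\int_0^y\frac{\omega_\mu}{p(1+y')}\big[F+\ell_*(\mu Z-\alpha Q)\big]\,dy'
\]
solves \eqref{eq:linear} and is $O(y^{\nu-\mu-\eps})$ at zero. It is the only solution with this bound, as $1/\omega_\mu\sim1/y$. Multiplied by $\hy/p$, equation \eqref{eq:linear} expresses $\vartheta\zeta_*$ as an element of $\cS^0$ times $\zeta_*$, plus an element of $\cS^{\nu-\mu}$. By induction, all the $\vartheta^i\zeta_*$ satisfy the same bound at zero.

To study infinity, we differentiate \eqref{eq:WQZ} and get $p(1+y)Z'=-Z/W+qQZ-\alpha Q-\alpha Q/y$. Thus $\psi:=\zeta_*-\ell_*Z$ solves
\begin{equation}\label{eq:psi}
p(1+y)\psi'+\Big(\mu+\frac1W-qQ\Big)\psi=F+\ell_*\frac{\alpha Q}y .
\end{equation}
As $y\to0$, we have $\omega_\mu\psi\to-\ell_*$. As $y\to+\infty$, we therefore have $\omega_\mu\psi\to-\ell_*+\langle F\rangle_\mu+\ell_*K_\mu=0$. It follows that, for some $\eps'>0$,
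\[
\psi(y)=-\frac1{\omega_\mu(y)}\int_y^\infty\frac{\omega_\mu}{p(1+y')}\Big[F+\ell_*\frac{\alpha Q}{y'}\Big]dy'=O(y^{-\eps'})\quad\text{as }y\to+\infty .
\]
By \eqref{eq:psi}, the same holds for all the $\vartheta^i\psi$. Hence $\zeta_*\in\cS^{\nu-\mu}$ and $\zeta_*(\infty)=\ell_*Z(\infty)=\alpha\ell_*/q$.
\end{proof}

\begin{prop}\label{prop:tuning}
The parameters can be chosen so that \eqref{eq:param} holds and, uniformly for $ty\ge2$,
\begin{equation}\label{eq:approx}
\partial_tU-\D[U]-g(U)=\frac{\kappa(\pm\eta+o(1))}{(Xy)^{\alpha+1/p}}+O(\hy^{\nu'}\cR).
\end{equation}
For this choice,
\begin{equation}\label{eq:X}
X(t)=C_*t^p\Big(1+\sum_{\mu\in\E}c_\mu t^{-\mu}-\frac pt\big(L\ln t+M\Delta_g\mp M'\eta+o(1)\big)\Big),
\end{equation}
where the $c_\mu$ and $M'$ depend only on the asymptotic data.
\end{prop}

\begin{proof}
\emph{Structure of $\cN$.} Take any parameters satisfying \eqref{eq:param}. We have $(1+y)\partial_y=\hy^{-1}\vartheta$, the functions $1/\hy$, $1/W$ and $Z$ are in $\cS^{-1}$, and $Q\in\cS^{\nu-1}$. The bracket in \eqref{eq:N} is in $\cA^0$, by Lemma \ref{lem:comp} and Proposition \ref{prop:D}. Hence $\cN\in\cA^{\nu-1}$, and clearly $\cN_0=0$.

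We next check that $\cN_j(\infty)=0$ for all $j$. Taking the limits of the coefficients at $y=\infty$ commutes with sums, products and exponentials. The coefficients of $(1+y)\partial_y\zeta$, $1/W$, $G(w)$, $B$ and $(Xy)^{-1/p}$ all vanish at infinity. So the $\cN_j(\infty)$ are the coefficients of
\[
t\partial_t\zeta(t,\infty)-t\ell'Z(\infty)+Q(\infty)\big(e^{q\zeta(t,\infty)-\alpha\ell}-1\big).
\]
This function is zero, by \eqref{eq:param} and because $Z(\infty)=\alpha/q$.

The $j$-th coefficients of $G(w)$, $B$ and $(Xy)^{-1/p}$ involve only parameters of index less than $j$. Moreover, $th_j'=-\mu_jh_j$, except that $th_{N-1}'=-h_{N-1}+h_N$. Consequently, for $j\ge1$,
\[
\cN_j=F_j-\Big[p(1+y)\zeta_j'+\Big(\mu_j+\frac1W-qQ\Big)\zeta_j-\ell_j(\mu_jZ-\alpha Q)\Big],
\]
where $F_j$ involves only parameters of index less than $j$. Thus $F_j$ is the value of $\cN_j$ when all the parameters of index at least $j$ are zero. In particular, $F_j\in\cS^{\nu-1-\mu_j}$ and $F_j(\infty)=0$.

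\emph{Choice of the parameters.} For $j=1,\dots,N$ in turn, let $(\ell_j,\zeta_j)$ be given by Lemma \ref{lem:linear} with $\mu=\mu_j$ and $F=F_j$. Then \eqref{eq:param} holds and all the $\cN_j$ vanish, so that $\cN=O(\hy^{\nu/2-1}(t\hy)^{-1-\delta})$. Since $wg(U)\asymp U$, the right-hand side of \eqref{eq:residual} is $O(\hy^{\nu/2}\cR)$. Together with Proposition \ref{prop:D}, this gives \eqref{eq:approx}.

\emph{Identification of the coefficients.} For $j\le N-2$, only regular sums contribute to the $j$-th coefficients of $G(w)$ and $B$. By induction, $(\ell_j,\zeta_j)$ then depends only on the asymptotic data.

No product $h_ih_j$ with $i,j\ge1$ is equal to $h_{N-1}$. So Lemma \ref{lem:comp} and Proposition \ref{prop:D} give
\[
F_{N-1}=-q(1+q)b_1\frac QW+pqb_2\frac{\alpha Q}y .
\]
By \eqref{eq:moments}, $\ell_{N-1}=-pq(1+M)b_1+pqMb_2=-pL$. In the same way,
\[
F_N=F_N^0-p\Delta_g\frac{\alpha Q}y\pm\eta\,\frac{Q}{(C_*y)^{1/p}} .
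\]
Here $F_N^0$ collects the term $\zeta_{N-1}-\ell_{N-1}Z$, the terms of order $t^{-1}$ in the regular sums, and the products of earlier terms that are of order $t^{-1}$. It depends only on the asymptotic data. It vanishes if $1\notin\E$, because then $F_{N-1}=0$ and no sum of elements of $\E$ is equal to $1$. By \eqref{eq:moments} again,
\[
\ell_N=(1+M)\langle F_N^0\rangle_1-pM\Delta_g\pm pM'\eta,\qquad M':=\frac{1+M}p\big\langle Q\,(C_*y)^{-1/p}\big\rangle_1 .
\]
Formula \eqref{eq:X} follows, with the $c_\mu$ defined by
\[
\exp\Big(\sum_{j=1}^{N-2}\ell_jt^{-\mu_j}+\frac{(1+M)\langle F_N^0\rangle_1}t\Big)=1+\sum_{\mu\in\E}c_\mu t^{-\mu}+o(t^{-1}).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The coefficient $\kappa_\mu$ first enters this recursion at order $t^{-\mu}$, through the term $\kappa_\mu Q\,(C_*y)^{-\mu/p}$. For $\mu<1$, the coefficient $r_\mu$ first enters at the same order, through the term $r_\mu\frac{q+\mu}{1-\mu}Q\,(q/(rW))^\mu$ coming from $G$. Since $\omega_\mu>0$ and $K_\mu<1$, the number $c_\mu$ is a strictly increasing affine function of each of these coefficients. In particular, every power in Theorem \ref{thm:main} does occur, and the remainder $o(z^{-1/p})$ in Hypothesis \ref{hyp:J} cannot be replaced by $O(z^{-1/p})$.
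\end{remark}

\subsection{The differential inequalities}
Let $U^\pm$ be the functions given by Proposition \ref{prop:tuning} for $g=g^\pm$, and set
\[
u^\pm(t,x):=U^\pm\big(t\mp t^{-\delta/2},x\big).
\]
These functions do not depend on $x$ for $x\le0$. They tend to zero as $x\to+\infty$, locally uniformly in $t$, and so do their first derivatives and their second derivative in $x$. They thus have the regularity required in Section \ref{sec:tails}.

\begin{prop}\label{prop:subsuper}
For large $t$, $u^+$ is a supersolution and $u^-$ is a subsolution of \eqref{eq:main} on the whole line.
\end{prop}

\begin{proof}
After renaming the time variable, we have to show that
\[
\mathcal H:=\pm\big[(1\pm\varsigma(t))\,\partial_tU-\D[U]-f(U)\big]\ge0
\]
for large $t$, where $\varsigma$ is a positive function with $\varsigma(t)\asymp t^{-1-\delta/2}$.

\emph{The region $ty\ge2$.} By \eqref{eq:approx} and Lemma \ref{lem:facts}(b), there are $c,C>0$ such that
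\[
\mathcal H\ge|g(U)-f(U)|+c\,\frac{U}{t^{2+\delta/2}\,\hy}-C\hy^{\nu'}\cR .
\]
For $y\le1$, we have $U\asymp(t\hy)^{-q}$ and $U\le\Phi(0)<1$. Then \eqref{eq:margin} gives
\[
|g(U)-f(U)|\gtrsim U^{1+(2+\delta)/q}\asymp\cR .
\]
So there is $y_0>0$, independent of $t$, such that the first term dominates the last for $y\le y_0$. For $y\ge y_0$, we have $\cR\lesssim Ut^{-2-\delta}$, and the second term dominates the last when $t$ is large.

\emph{The region $ty\le2$, for the subsolution.} For $y\le0$, we have $|\partial_tU|\lesssim g^-(U)$. Since $g^-/f$ tends to zero at $1$, there is $K>0$ such that $|\partial_tU|\le\frac12f(U)$ for $ty\le-K$. In that range,
\[
f(U)\asymp1-U\asymp(t\varrho)^{-1-\delta},
\]
so that $\mathcal H\ge\frac12f(U)-|\D[U]|\ge0$ by Lemma \ref{lem:behind}. For $-K\le ty\le2$, the function $U$ stays in a compact subset of $(0,1)$. Lemmas \ref{lem:facts}(a) and \ref{lem:behind} then give $\mathcal H=f(U)-g^-(U)+o(1)>0$.

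\emph{The region $ty\le2$, for the supersolution.} For large $t$, we have $\phi(y)=\Phi(ty/p)$ for all $y\le0$. Choose $c>0$ such that $w_1+2c<0$ and $\Phi$ is concave on $(-\infty,w_1+2c]$.

Let $ty/p\le w_1+c$. The bracket in \eqref{eq:Dtail} is nonpositive for $z\le pc/t$, by concavity. It is also nonpositive for $z\ge pc/t$, because then $\phi'(y-z)=0$. Thus $\D[U]\le0$. Where $U=1$, we have $\partial_tU=f(U)=0$, so $\mathcal H\ge0$. Elsewhere in this range, $\mathcal H\ge(1+o(1))g^+(U)-f(U)\ge0$, since $\sup_{[\Phi(0),1)}f/g^+<1$.

Finally, for $p(w_1+c)\le ty\le2$, the function $U$ stays in a compact subset of $(0,1)$, and $\mathcal H=g^+(U)-f(U)+o(1)>0$.
\end{proof}

\subsection{Final argument}
Assume first that $u_0\to a$ at $-\infty$, and write $\tau=\tau(a)$. For a large time $t_1$, consider
\[
v:=u(t_1,\cdot),\qquad v^\pm:=u^\pm(t_1-\tau\pm\eta,\cdot).
\]
By Proposition \ref{prop:tail} and Lemma \ref{lem:facts}(d), if $t_1$ is large enough,
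\[
\lim_{x\to+\infty}x^\alpha v^-(x)<\lim_{x\to+\infty}x^\alpha v(x)<\lim_{x\to+\infty}x^\alpha v^+(x).
\]
Moreover, $1-\sup v^-\asymp t_1^{-1-\delta}$, whereas $1-v(-\infty)$ is exponentially small in $t_1$. We fix $t_1$ large. There is then $R>0$ such that $v^-\le v\le v^+$ on $[R,+\infty)$ and $v\ge\sup v^-$ on $(-\infty,-R]$.

By monotonicity, these inequalities persist when $v^-$ is shifted to the left and $v^+$ to the right. Now $\min_{[-R,R]}v>0$, $v^-$ tends to zero at $+\infty$, and $v^+=1$ on a left half-line. Hence, for $x_0$ large, $v^-(\cdot+x_0)\le v\le v^+(\cdot-x_0)$ on $\R$. Proposition \ref{prop:subsuper} and the comparison principle give
\begin{equation}\label{eq:sandwich}
u^-(t-\tau-\eta,x+x_0)\le u(t,x)\le u^+(t-\tau+\eta,x-x_0)\quad\text{for }t\ge t_1,\ x\in\R .
\end{equation}

\emph{Proof of (i).} By Lemma \ref{lem:facts}(a), for large $t$ the function $U(t,\cdot)$ crosses the level $\lambda$ at a single point, namely
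\[
x=X(t)\Big(1-\frac pt\big(\Lambda_g(\lambda)+o(1)\big)\Big).
\]
A bounded shift $c$ in time multiplies $X(t)$ by $1+pc/t+o(1/t)$. The shift in space is negligible, since $x_0=o(t^{p-1})$. By \eqref{eq:X} and \eqref{eq:close}, the two bounds in \eqref{eq:sandwich} therefore cross the level $\lambda$ at points
\[
\cX(t)-pC_*t^{p-1}\big(\Lambda_f(\lambda)+e^\pm+o(1)\big),\qquad|e^\pm|\le\Big(1+M+M'+\frac1{1-\lambda}\Big)\eta .
\]
Both $x_\lambda(t)$ and $\bar x_\lambda(t)$ lie between these points. Since $\eta$ is arbitrarily small, and $\cX$, $M$ and $M'$ do not depend on it, (i) follows.

\emph{Proof of (ii).} We have $u>\lambda$ to the left of $x_\lambda(t)$, and $u<\lambda$ to the right of $\bar x_\lambda(t)$. Apply (i) to the levels $\lambda=i/n$, $1\le i<n$. As $\Phi_f$ is monotone and continuous, the upper limit of the supremum in (ii) is at most $1/n$, for every $n$.

\emph{Proof of (iii).} Uniformly for $y$ bounded away from zero and positive, Lemma \ref{lem:Phi} and \eqref{eq:zetasmall} give
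\[
U=(1+o(1))\Big(\frac q{rtW(y)}\Big)^q=(1+o(1))\Big(\frac\sigma{rt}\Big)^qV(\sigma),\qquad\sigma=(1+y)^{-1/p}.
\]
For $x\ge(1+\eps)C_*t^p$, both bounds in \eqref{eq:sandwich} are values of $U^\pm$ at a time $(1+o(1))t$ and at a point where $y=(1+o(1))(x/(C_*t^p)-1)$. Since $\vartheta\ln W$ is bounded, this proves (iii). The last claim in (iii) follows from $V(\sigma)\sim A_*\sigma$.

\emph{Data without a limit.} Let $\underline a$ and $\bar a$ be the lower and upper limits of $u_0$ at $-\infty$. Then $u_0$ lies between $\min\{u_0(x),\underline a\}$ and $\max\{u_0(x),\bar a\chi(-x)\}$. These two data satisfy Hypothesis \ref{hyp:u0}, and have limits $\underline a$ and $\bar a$ at $-\infty$. The comparison principle gives the last assertion of Theorem \ref{thm:main}.\qed

\section{An explicit example}\label{sec:example}
Let $\D=-(-\Delta)^{1/2}$, so that $\bJ(z)=1/(\pi z)$, and let $f(z)=z^2(1-z)$. Then $\alpha=q=r=1$, $p=2$, $\E=\{1\}$, $N=2$ and $b_1=b_2=1$. Moreover,
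\[
\Lambda_f(\lambda)=-\frac1\lambda+\ln\frac\lambda{1-\lambda},\qquad\Delta_f=-1,\qquad\tau(a)=\frac1a-1 .
\]
The function $V=2\sigma/(1-\sigma^2)$ solves \eqref{eq:V} with $A=2$, and $1/V=O(1-\sigma)$. By Lemma \ref{lem:V}, $A_*=2$. It follows that
\[
C_*=\frac1{2\pi},\qquad\Pi=\frac{1+\sigma^2}2,\qquad M=L=1,\qquad W=\frac y2,\qquad Q=1,\qquad\omega_1=\hy .
\]

It remains to compute $c_1$. Up to $O(w^{-1-\delta})$, the proof of Lemma \ref{lem:Phi} gives
\[
\Phi(w)=\frac1w,\qquad G(w)=\frac{1-2\ln w}w,\qquad I(w)=\frac{\ln w-\Delta_g}w .
\]
Let $v=ty/2$. Up to remainders, $\phi=1/v$ and $\tilde\phi=0$, and the integrals in the proof of Lemma \ref{lem:power} are elementary:
\[
Xy\,\cI_1[z^{-1}]=1+\frac{\ln v-3-\Delta_g}v,\qquad Xy\,\cI_2[z^{-1}]=\frac2v .
\]
Hence $G+B=-(\ln v+\Delta_g)/v$, up to a remainder. At order $t^{-1}\ln t$, this gives $F_1=-2/y$, so that $\ell_1=\zeta_1=-2$ and $\zeta_1-\ell_1Z=2/y$. At order $t^{-1}$, we obtain $F_2^0=\frac2y\big(1-\ln\frac y2\big)$, and so
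\[
c_1=2\langle F_2^0\rangle_1=2\int_0^\infty\frac{1-\ln(y/2)}{(1+y)^2}\,dy=2(1+\ln2).
\]
Inserting these values into Theorem \ref{thm:main}(i) gives \eqref{eq:example}.

\begin{thebibliography}{99}
\bibitem{AC} M.~Alfaro and J.~Coville. Propagation phenomena in monostable integro-differential equations: acceleration or not? \emph{J. Differential Equations}, 263:5727--5758, 2017.
\bibitem{AG} M.~Alfaro and T.~Giletti. When fast diffusion and reactive growth both induce accelerating invasions. \emph{Commun. Pure Appl. Anal.}, 18:3011--3034, 2019.
\bibitem{BCL} E.~Bouin, J.~Coville and G.~Legendre. Sharp exponent of acceleration in general non-local equations with a weak Allee effect. \emph{Ann. Fac. Sci. Toulouse Math.}, 34(5):1475--1540, 2025. arXiv:2105.09911.
\bibitem{BCZ} E.~Bouin, J.~Coville and X.~Zhang. Acceleration or finite speed propagation in integro-differential equations with logarithmic Allee effect. arXiv:2412.06505, 2024.
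\bibitem{BGHP} E.~Bouin, J.~Garnier, C.~Henderson and F.~Patout. Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels. \emph{SIAM J. Math. Anal.}, 50:3365--3394, 2018.
\bibitem{Bramson} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.}, 44(285), 1983.
\bibitem{CR} X.~Cabr\'e and J.-M.~Roquejoffre. The influence of fractional diffusion in Fisher-KPP equations. \emph{Comm. Math. Phys.}, 320:679--722, 2013.
\bibitem{CGZ} J.~Coville, C.~Gui and M.~Zhao. Propagation acceleration in reaction diffusion equations with anomalous diffusions. \emph{Nonlinearity}, 34:1544--1576, 2021.
\bibitem{EGV} P.~Embrechts, C.~M.~Goldie and N.~Veraverbeke. Subexponentiality and infinite divisibility. \emph{Z. Wahrsch. Verw. Gebiete}, 49:335--347, 1979.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. Wiley, second edition, 1971.
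\bibitem{FM} P.~C.~Fife and J.~B.~McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.}, 65:335--361, 1977.
\bibitem{Garnier} J.~Garnier. Accelerating solutions in integro-differential equations. \emph{SIAM J. Math. Anal.}, 43:1955--1974, 2011.
\bibitem{GHR} J.~Garnier, F.~Hamel and L.~Roques. Transition fronts and stretching phenomena for a general class of reaction-dispersion equations. \emph{Discrete Contin. Dyn. Syst.}, 37:743--756, 2017.
\bibitem{GH} C.~Gui and T.~Huan. Traveling wave solutions to some reaction diffusion equations with fractional Laplacians. \emph{Calc. Var. Partial Differential Equations}, 54:251--273, 2015.
\bibitem{HR} F.~Hamel and L.~Roques. Fast propagation for KPP equations with slowly decaying initial conditions. \emph{J. Differential Equations}, 249:1726--1745, 2010.
\bibitem{Hu} Y.~Hu. Nonlocal Fisher--KPP propagation with heavy tails. arXiv:2610.30986, 2026.
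\bibitem{RT} J.-M.~Roquejoffre and A.~Tarfulea. Gradient estimates and symmetrization for Fisher--KPP front propagation with fractional diffusion. \emph{J. Math. Pures Appl.}, 108:399--424, 2017.
\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, revised edition, 2013.
\bibitem{ZZ} Y.~P.~Zhang and A.~Zlato\v s. Optimal estimates on the propagation of reactions with fractional diffusion. \emph{Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2105.12800.
\end{thebibliography}

\end{document}
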